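# Survival probability of random walks with arbitrary jumps leaping over traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional discrete-time random walks that can leap over periodic traps of length $\ell$ separated by gaps of length $L$. Pozzoli and De Bruyne solved this model for double-sided exponential jumps, and expected their small-trap decay rate $\ell/L$ to hold more generally. We treat every symmetric jump distribution, without assuming a density, finite moments or a spectral gap. The mean first-passage time and the inverse decay rate are bounded on both sides, with absolute constants, by partial sums of one explicit series. The same series gives a necessary and sufficient condition for the law $\ell/L$, which fails for some continuous distributions. For jumps with a density, symmetric or not, the law always holds, and we obtain convergent expansions that include the interaction between traps. Finally, we show that the exponential case is special in two ways. Among regular symmetric densities, it is the only one for which the delay due to leaping is independent of the starting point. Among completely monotone densities of given variance, and trap patterns with given mean lengths, exponential jumps over periodic traps give the fastest absorption.

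## 1. Introduction

Trapping problems ask how long a randomly moving particle lasts in a medium containing absorbers. They arise in diffusion-limited reactions, energy transport and random search [1]. On a lattice with one absorbing site per period, Montroll expressed the mean trapping time as a finite sum over the Fourier modes of the walk [2]. Such sums also describe long-range jumps [3].

In continuous space a trap has a size, and a walker may cross it without being absorbed. Pozzoli and De Bruyne [4] studied this effect for the walk

$$x_n=x_{n-1}+\eta_n, \tag{1}$$

with i.i.d. jumps $\eta_n$. The line carries traps of length $\ell$ separated by gaps of length $L$, and the walk dies when it lands in a trap. For double-sided exponential jumps of variance $\sigma^2$, they found the mean first-passage time

$$T(x_0)=1+\frac{x_0(L-x_0)}{\sigma^2}+\frac{L}{\sqrt2\,\sigma}\coth\frac{\ell}{\sqrt2\,\sigma},\qquad 0\le x_0\le L. \tag{2}$$

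They also found a transcendental equation for the decay rate $\alpha$ of the survival probability, which gives

$$\alpha=\frac{\ell}{L}-\left(\frac1{2L^2}+\frac1{6\sigma^2}\right)\ell^2+\dots,\qquad \ell\to0. \tag{3}$$

They expected the leading term to persist for other jump distributions. They also asked when the delay due to leaping is independent of $x_0$, as it is in (2), and how two traps interact.

Their subsequent work concerns transport in the diffusive limit [5]. For general jumps, asymptotic results are known for the exit from an interval [6], for a single trap on the line [7, 8], and for large confining volumes [9]. First-order escape rates through small holes follow from the theorems of Aldous and Brown [10] and of Keller and Liverani [11], when the dynamics has a spectral gap or comparable mixing. A walk on a circle has no spectral gap if its jumps are discrete, and may have none even if they are continuous [12]. Its mixing can then depend on arithmetic properties of the jumps [13].

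This leaves open which feature of the jump distribution sets the trapping time, and exactly when the law $\ell/L$ holds. We answer both questions for all symmetric jump distributions. We bound the trapping times on both sides by an explicit Fourier sum [see equation (13)], and give a necessary and sufficient condition for the small-trap law [see equations (19) and (20)]. Examples show that both its prefactor and its exponent can change [see equations (21) and (22)].

For jumps with a density, we extend (2) and (3) to any small trap pattern [see equations (25)–(29)], and show that the independence of $x_0$ characterises exponential jumps. Lastly, we turn the solution of [4] into a sharp bound for a large class of jump densities and irregular traps [see equations (34) and (35)].

Section 2 treats arbitrary symmetric jumps, section 3 jumps with a density, and section 4 irregular traps. Section 5 gives a summary and open problems. Three longer arguments are placed in the appendices.

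## 2. Discrete-time random walk model

In this section, the jump distribution is symmetric and otherwise arbitrary. We relate the decay rate to the mean first-passage time, estimate both, and then take the limit of small traps.

### 2.1. Survival probability

The environment has period $p=L+\ell$, so we follow $\theta_n=x_n/p \bmod 1$ on a circle of unit perimeter. The traps become one open arc $A$ of length $\varepsilon=\ell/p$, which we centre at the origin. We write $(u,v)=\int \bar u v\,d\theta$, and $\hat u_k$ for the Fourier coefficients of $u$.

The transition operator $Pu(\theta)=\mathbb E\,u(\theta+\eta/p)$ has eigenfunctions $e_k(\theta)=e^{2\pi ik\theta}$ and eigenvalues $\hat f_k$. The central quantity will be $\Sigma$, defined by

$$\hat f_k=\mathbb E\cos\frac{2\pi k\eta}{p},\qquad \Sigma(M)=\sum_{1\le k\le M}\frac1{1-\hat f_k}\in[0,\infty]. \tag{4}$$

Let $\chi$ be the indicator of the complement of $A$, and let $K=\chi P\chi$. For $\theta\notin A$, the survival probability and the mean first-passage time are

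$$S(n\,|\,\theta)=K^n\chi(\theta),\qquad T(\theta)=\sum_{n\ge0}K^n\chi(\theta). \tag{5}$$

We set $T=0$ on $A$ and $T_{\max}=\sup T$. For singular jumps the decay rate may depend on the starting point, so we average uniformly over the gap:

$$\bar S(n)=\frac{(\chi,K^n\chi)}{1-\varepsilon},\qquad \bar T=\sum_{n\ge0}\bar S(n),\qquad \alpha=-\lim_{n\to\infty}\frac{\ln \bar S(n)}{n}. \tag{6}$$

The operator $K$ is self-adjoint and preserves positivity. Clearly $\bar S(n)\le\|K\|^n$. Conversely, $|(u,K^nu)|\le\|u\|_\infty^2(\chi,K^n\chi)$ for bounded $u$, and bounded functions are dense. The spectral theorem for even $n$, together with the monotonicity of $\bar S$, then shows that the limit in (6) exists and that

$$e^{-\alpha}=\|K\|=\sup_{u=0\text{ on }A}\frac{(u,Pu)}{(u,u)}. \tag{7}$$

The last equality uses $|(u,Ku)|\le(|u|,K|u|)$.

Define the lifetime $\tau=1/(1-e^{-\alpha})$, which is asymptotic to $1/\alpha$ for small $\alpha$. Summing $\bar S(n)\le e^{-\alpha n}$ gives $\bar T\le\tau$. If $T_{\max}$ is finite, then $KT=T-\chi\le(1-1/T_{\max})T$. Hence $K^n\chi\le K^nT\le(1-1/T_{\max})^nT_{\max}$, and therefore

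$$\bar T\le\tau\le T_{\max}. \tag{8}$$

It is thus enough to bound $\bar T$ from below and $T_{\max}$ from above.

### 2.2. Mean first-passage time

**Lower bound.** We may assume $\bar T<\infty$. Set $\nu=1-T+PT$. Outside $A$, the backward equation $T=1+PT$ gives $\nu=0$. Inside $A$, we have $\nu=1+PT>0$. Since $P$ preserves integrals, $\nu$ is a probability density on $A$, which is a form of Kac's lemma. Its Fourier coefficients are $\hat\nu_k=-(1-\hat f_k)\hat T_k$ for $k\neq0$.

For $0<z<1$, the bounded function $T_z=\sum_n z^nK^n\chi$ satisfies $T_z-zKT_z=\chi$. Multiplying by $T_z$ and integrating gives

$$\int T_z\,d\theta=\sum_k(1-z\hat f_k)\,|\hat T_{z,k}|^2 .$$

As $z\uparrow1$, we have $T_z\to T$ in $L^1$, and Fatou's lemma yields

$$\bar T\ge(1-\varepsilon)\bar T\ge\sum_{k\ne0}\frac{|\hat\nu_k|^2}{1-\hat f_k}. \tag{9}$$

Terms with $\hat f_k=1$ have $\hat\nu_k=0$ and are omitted. In particular $\nu\in L^2$. Because $\nu$ is a probability density on $|\theta|<\varepsilon/2$,

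$$|\hat\nu_k|\ge\cos(\pi k\varepsilon)\ge\frac1{\sqrt2}\qquad\text{for }|k|\le\frac1{4\varepsilon}. \tag{10}$$

None of these modes with $k\ne0$ is omitted from (9), so $\bar T\ge\Sigma(1/4\varepsilon)$.

**Upper bound.** Let $h$ be a real continuous function with $\hat h_0=1$ and $h\le0$ outside $A$. Suppose that

$$u=\sum_{k\ne0}\frac{\hat h_k}{1-\hat f_k}\,e_k$$

converges absolutely, terms with $\hat h_k=0$ being omitted. Then $Pu-u=1-h\ge1$ outside $A$, so $u(\theta_n)$ increases on average by at least one at each step until absorption. Stopping at the earlier of absorption and step $n$, and letting $n\to\infty$, gives

$$T_{\max}\le\max u-\min u. \tag{11}$$

A smooth $h$ supported in $A$ would involve arbitrarily high modes, at which $1-\hat f_k$ can be tiny or zero. We avoid them with Selberg's band-limited minorant of an interval [14],

$$B(y)=\frac{\sin^2\pi y}{\pi^2y^2(1-y^2)}=\int_{-1}^1\hat B(\xi)\,e^{2\pi i\xi y}d\xi,\qquad \hat B(\xi)=1-|\xi|+\frac{\sin2\pi|\xi|}{2\pi}. \tag{12}$$

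The identity follows by direct integration. We have $B\le0$ for $|y|\ge1$, and $\hat B$ decreases from $1$ to $0$ on $[0,1]$. By Poisson summation,

$$h(\theta)=\frac2\varepsilon\sum_{m\in\mathbb Z}B\left(\frac{2(\theta+m)}{\varepsilon}\right)=\sum_{|k|<2/\varepsilon}\hat B(k\varepsilon/2)\,e_k(\theta).$$

This $h$ is admissible whenever $\Sigma(2/\varepsilon)<\infty$, and it gives $|u|\le2\Sigma(2/\varepsilon)$.

Combining (8), (9) and (11), we obtain our first main result. *For every symmetric jump distribution and all $\ell,L>0$,*

$$\boxed{\ \Sigma\left(\frac{L+\ell}{4\ell}\right)\le\bar T\le\frac1{1-e^{-\alpha}}\le T_{\max}\le4\,\Sigma\left(\frac{2(L+\ell)}{\ell}\right).\ } \tag{13}$$

This is a continuum counterpart of Montroll's sum, with the trap length in the role of the lattice spacing. The lower bound is informative for $\ell\le L/3$.

As an illustration, take Lévy flights with $\mathbb E\,e^{iq\eta}=e^{-|\sigma q|^\mu}$, where $0<\mu\le2$. Since $1/(1-e^{-y})$ lies between $(1+1/y)/2$ and $1+1/y$, equation (13) gives, for all $\sigma>0$ and $\ell\le L/3$,

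$$\bar T\asymp\tau\asymp T_{\max}\asymp\frac L\ell+\left(\frac L\sigma\right)^{\mu}\times\begin{cases}1,&\mu>1,\\ \ln(L/\ell),&\mu=1,\\ (L/\ell)^{1-\mu},&\mu<1.\end{cases} \tag{14}$$

Here $\asymp$ means that the ratio is bounded above and below by positive constants, which in (14) depend only on $\mu$.

### 2.3. Tail of the survival probability

We now let $\ell\to0$ at fixed period $p$, so that the $\hat f_k$ do not change and $\varepsilon\sim\ell/L$. Let

$$\gamma=\sum_{n\ge0}\text{Prob}(\theta_n=\theta_0)\in[1,\infty]$$

be the mean number of visits of the free walk to its exact starting point on the circle. If the jump distribution has no atoms, then $\gamma=1$.

For $s>0$, the resolvent $R_s=(1+s-P)^{-1}=\sum_n(1+s)^{-n-1}P^n$ is a convolution with a positive measure of mass $1/s$. Its atom $\gamma_s$ at the origin increases to $\gamma$ as $s\downarrow0$. No other atom is heavier, by the Markov property at the first visit to that point. Define

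$$d_k=\frac1{1-\hat f_k}-\frac1{1+s-\hat f_k}\ge0,\qquad D_s(M)=\sum_{1\le k\le M}d_k .$$

The average of $\cos2\pi k\theta$ over $1\le k\le M$ converges boundedly to the indicator of $\theta=0$. The average of $1/(1+s-\hat f_k)$ therefore tends to $\gamma_s$, that is,

$$\frac{\Sigma(M)}M=\gamma_s+\frac{D_s(M)}M+o(1),\qquad M\to\infty. \tag{15}$$

In particular, $\liminf\Sigma(M)/M\ge\gamma$.

**Necessary condition.** In (9), write $1/(1-\hat f_k)=1/(1+s-\hat f_k)+d_k$. The first part sums to $(\nu,R_s\nu)-1/s$. Since $\nu\ge0$, we may keep only the atom at the origin, and the Cauchy–Schwarz inequality gives $(\nu,R_s\nu)\ge\gamma_s(\nu,\nu)\ge\gamma_s/\varepsilon$. Applying (10) to the second part, we find

$$\bar T\ge\frac{\gamma_s}\varepsilon-\frac1s+D_s\left(\frac1{4\varepsilon}\right). \tag{16}$$

Let $\varepsilon\to0$ and then $s\to0$. This gives $\liminf\varepsilon\bar T\ge\gamma$, so that $\alpha=o(\varepsilon)$ if $\gamma=\infty$. For finite $\gamma$, equations (15) and (16) also give

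$$\limsup_{\varepsilon\to0}\varepsilon\bar T\ge\gamma+\frac14\left(\limsup_{M\to\infty}\frac{\Sigma(M)}M-\gamma\right). \tag{17}$$

By (8), none of $\varepsilon\bar T$, $\varepsilon\tau$ and $\varepsilon T_{\max}$ can tend to $\gamma$ unless $\Sigma(M)/M\to\gamma$.

**Sufficient condition.** Assume now that $\Sigma(M)/M\to\gamma<\infty$. Fix $\delta>0$ and a smooth probability density $\rho\le1+\delta$ supported in $(-\frac12,\frac12)$. In (11), take $h(\theta)=\rho(\theta/\varepsilon)/\varepsilon$, for which $|\hat h_k|\le C_\delta/(1+\varepsilon^2k^2)$. Then

$$u=R_sh-\frac1s+\sum_{k\ne0}d_k\hat h_k\,e_k .$$

As $\varepsilon\to0$, the largest mass that a finite measure gives to an arc of length $\varepsilon$ tends to its largest atom. Hence $0\le\varepsilon R_sh\le(1+\delta)\gamma_s+o(1)$, uniformly on the circle.

By (15), $D_s(M)/M\to\gamma-\gamma_s$. Summation by parts then gives

$$\varepsilon\sum_{k\ge1}\frac{d_k}{1+\varepsilon^2k^2}\to\frac\pi2(\gamma-\gamma_s).$$

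Inserting these two estimates in (11), we get

$$\limsup_{\varepsilon\to0}\varepsilon T_{\max}\le(1+\delta)\gamma_s+2\pi C_\delta(\gamma-\gamma_s). \tag{18}$$

Letting $s\to0$ and then $\delta\to0$ bounds the left-hand side by $\gamma$.

This proves our second main result. *For every symmetric jump distribution with $\gamma<\infty$, as $\ell\to0$ at fixed period,*

$$\alpha\sim\frac{\ell}{\gamma L}\iff\bar T\sim\frac{\gamma L}\ell\iff T_{\max}\sim\frac{\gamma L}\ell\iff\lim_{M\to\infty}\frac{\Sigma(M)}M=\gamma. \tag{19}$$

Each of the conditions $\varepsilon\tau\to1$ and $\Sigma(M)/M\to1$ forces $\gamma=1$. Hence, *for every symmetric jump distribution,*

$$\boxed{\ \alpha\sim\frac\ell L\iff\lim_{M\to\infty}\frac1M\sum_{k=1}^M\frac1{1-\hat f_k}=1.\ } \tag{20}$$

By (15), the conditions in (19) hold whenever $\limsup_M D_s(M)/M\to0$ as $s\to0$. This is the case if there is a spectral gap, meaning $\sup_{k\ge1}\hat f_k<1$, since then $d_k=O(s)$ uniformly in $k$. The factor $1/\gamma$ is analogous to the periodic-orbit correction in [11].

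**Walks without a spectral gap.** Let the jumps be uniform on the $2d$ values $\pm p\,2^{j/(d+1)}$, with $j=1,\dots,d$. We show in Appendix A that

$$\alpha\asymp\left(\frac\ell L\right)^2\ \ (d=1),\qquad \alpha\asymp\frac{\ell/L}{\ln(L/\ell)}\ \ (d=2),\qquad \alpha\sim\frac{\ell}{\gamma L}\ \ (d\ge3). \tag{21}$$

Here $1/\gamma$ is the escape probability of the simple random walk on $\mathbb Z^d$, about $0.659$ for $d=3$.

The absence of atoms does not guarantee the law $\ell/L$. With independent fair signs, the continuous distribution

$$\eta=p\sum_{j\ge1}\pm\,2^{-3^j}\qquad\text{has}\qquad\alpha=O\big((\ell/L)^{4/3}\big). \tag{22}$$

Appendix A proves this, and shows that the law can also fail when $L$ is held fixed instead of $p$.

## 3. Random walks with a jump density

In this section, the jumps have a density $f$, which need not be symmetric or bounded. The trap set $A$ is any measurable subset of the circle with small measure $\varepsilon>0$, so several traps per period are allowed. We follow the classical defect method of lattice walks [2], and solve an equation on the traps rather than on the gaps.

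### 3.1. Survival probability

The jump density on the circle is $F(\theta)=p\sum_mf(p(\theta+m))$. The convolution $F*F$ is bounded below on some arc, so some convolution power of $F$ is bounded below everywhere. Doeblin's argument then gives $\|F^{*n}-1\|_1\le C\kappa^n$ with $\kappa<1$. Fix $r\in(1,1/\kappa)$ and define, for $|z|\le r$,

$$g_z=\sum_{n\ge1}z^n(F^{*n}-1),\qquad G_zu(\theta)=\int_Ag_z(\theta'-\theta)\,u(\theta')\,d\theta'. \tag{23}$$

The function $\sum_nr^n|F^{*n}-1|$ is integrable. Let $\delta$ be the supremum of its integrals over sets of measure $\varepsilon$. Then $\delta\to0$ as $\varepsilon\to0$, and $G_z$ has norm at most $\delta$ on bounded functions. These estimates are locally uniform in $p$, because $F$ depends continuously on $p$ in $L^1$. In this section we may therefore fix either $p$ or $L$.

Assume that $\delta<1/3$ and $3r\varepsilon/2<r-1$, and set

$$w_z=\sum_{j\ge0}(-G_z)^j1,\qquad\Lambda(z)=\int_Aw_z\,d\theta .$$

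Both series converge geometrically, with $|w_z-1|\le\delta/(1-\delta)<1/2$.

For any $\theta$, let $S(n\,|\,\theta)$ be the probability that $\theta_1,\dots,\theta_n\notin A$. Its generating function $Q=\sum_{n\ge0}z^nS(n\,|\,\cdot)$ satisfies $(1-zP)Q=1-zP(\mathbf 1_AQ)$. Inverting $1-zP$ for $|z|<1$ gives

$$Q+G_zQ=\frac{1-z\int_AQ\,d\theta}{1-z}.$$

The right-hand side is independent of $\theta$, so $Q$ is a multiple of $w_z$. Solving for the multiple, we find

$$Q(z,\theta)=\frac{w_z(\theta)}{1-z+z\Lambda(z)}. \tag{24}$$

On $|z|=r$ we have $|z\Lambda|\le3r\varepsilon/2<|1-z|$. By Rouché's theorem, the denominator has exactly one zero in the disc, and it is simple. The denominator is positive at $z=1$ and negative at $z=r$, so this zero lies in $(1,r)$. The numerator never vanishes.

Consequently $S(n\,|\,\theta)=C(\theta)e^{-\alpha n}+O(r^{-n})$ with $C(\theta)>0$ for every starting point. The rate $\alpha$ is the unique solution in $(0,\ln r)$ of

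$$1-e^{-\alpha}=\Lambda(e^\alpha)=\varepsilon+\sum_{j\ge1}(-1)^j\int_{A^{j+1}}\prod_{i=1}^jg_{e^\alpha}(\theta_i-\theta_{i-1})\,d\theta_0\cdots d\theta_j. \tag{25}$$

It follows that, *for every jump density and every trap pattern,*

$$\alpha=\varepsilon\,[1+O(\delta+\varepsilon)]. \tag{26}$$

For one trap per period, this is the law $\alpha\sim\ell/L$ expected in [4].

**Second order.** Call $f$ *regular* if it is continuous and bounded by an integrable decreasing function of $|\eta|$. Then $F$ is continuous, and $\|F^{*n}-1\|_\infty\le\|F\|_\infty\|F^{*(n-1)}-1\|_1$ for $n\ge2$. Hence $g_z(\theta)$ is jointly continuous in $z$, $\theta$ and $p$, and $\delta=O(\varepsilon)$.

Write $g=g_1$, and let $A$ consist of arcs of lengths $\varepsilon_i$ shrinking to points $\vartheta_i$. Keeping the term $j=1$ in (25) gives

$$\alpha=\varepsilon+\frac{\varepsilon^2}2-\sum_{i,j}\varepsilon_i\varepsilon_j\,g(\vartheta_j-\vartheta_i)+o(\varepsilon^2). \tag{27}$$

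The terms with $i\ne j$ are the interaction anticipated in [4] by analogy with open billiards [15]. For one trap per period, $\varepsilon=\ell/(L+\ell)$ and

$$\alpha=\frac\ell L-\left(\frac12+g(0)\right)\frac{\ell^2}{L^2}+o(\ell^2),\qquad g(0)=\sum_{n\ge1}\Big[L\sum_{m\in\mathbb Z}f^{*n}(mL)-1\Big]. \tag{28}$$

For exponential jumps, $\hat g_k=L^2/(2\pi^2\sigma^2k^2)$ for $k\ne0$. Then $g(0)=L^2/6\sigma^2$, and we recover (3).

### 3.2. Mean first-passage time

Setting $z=1$ in (24) gives the exact formula $T(\theta)=w_1(\theta)/\Lambda(1)$ outside the traps. For a regular density and one trap per period, $w_1(\theta)=1-\varepsilon g(-\theta)+o(\varepsilon)$ and $\Lambda(1)=\varepsilon-\varepsilon^2g(0)+o(\varepsilon^2)$. Therefore

$$T(x_0)=\frac L\ell+1+g(0)-g(-x_0/L)+o(1),\qquad0\le x_0\le L. \tag{29}$$

Let $T^L(x_0)$ be the mean exit time from $[0,L]$, which is the first-passage time when leaping is forbidden. For exponential jumps, $T^L$ is the limit of (2) as $\ell\to\infty$, so the delay $T-T^L$ does not depend on $x_0$.

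In Appendix B, we use (29) to prove the converse. *If $f$ is symmetric and regular, and for every $L$ the delay is independent of $x_0$ for all small $\ell$, then $f$ is a double-sided exponential.*

## 4. Irregularly distributed traps

In this section, the traps are no longer small or identical. We take a ring of perimeter $Np$ with $N$ traps of lengths $\ell_i>0$, separated by gaps $L_i>0$. The mean lengths are $\ell$ and $L$. We compare this pattern with the periodic one, for jump densities of the form

$$f(\eta)=\int_0^\infty\frac{e^{-|\eta|/b}}{2b}\,m(db), \tag{30}$$

where $m$ is a probability measure on $(0,\infty)$. These are the symmetric densities that are completely monotone for $\eta>0$. They include densities proportional to $(1+|\eta|)^{-1-\mu}$ with $\mu>0$, and to $e^{-|\eta|^\mu}$ with $0<\mu\le1$.

Inner products are now averages over the ring. The decay rate is still given by (7), and $\|K\|<1$ because the periodised density is bounded below. Since $T=(1-K)^{-1}\chi$,

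$$(1-\varepsilon)\bar T=\max_{u=0\text{ on traps}}\big[\,2(1,u)-(u,u)+(u,Pu)\,\big], \tag{31}$$

with $\varepsilon=\ell/p$ and $u$ real. By (30), $P=\int P_b\,m(db)$ with $P_b=(1-b^2\partial_x^2)^{-1}$. Completing the square gives

$$(u,P_bu)=\max_{w\in H^1}\big[\,2(u,w)-(w,w)-b^2(w',w')\,\big], \tag{32}$$

and the unique maximiser is $w=P_bu$.

For the periodic pattern, the optimisers in (7) and (31) are $p$-periodic and even about the trap centres (see Appendix C). We view them as functions on the half-cell $I=[-\ell/2,L/2]$, where the trap is the negative part. On $I$, the operator $P_b$ has reflecting boundary conditions, and (32) holds with averages over $I$.

We move these functions to the irregular ring by a version of Dubinin's dissymmetrisation [16], which was devised for harmonic measure and condenser capacities. In Appendix C, we build a continuous, piecewise linear map $\phi$ from the ring onto $I$ such that:

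1. its slopes are $\pm1$;
2. it is positive inside the gaps and negative inside the traps;
3. it takes almost every value in $I$ exactly $2N$ times.

By properties 1 and 3, composition with $\phi$ preserves averages, inner products and the quantity $(w',w')$. Given $v$ on $I$, we use $(P_bv)\circ\phi$ as a trial function in (32) for $u=v\circ\phi$. After integration over $b$, this gives

$$\big(v\circ\phi,\,P(v\circ\phi)\big)_{\rm ring}\ge(v,Pv)_I. \tag{33}$$

By property 2, $v\circ\phi$ vanishes on the traps whenever $v$ does. We can therefore insert the transplanted optimisers in (7) and (31), and obtain

$$\alpha\le\alpha_{\rm per}(\ell,L),\qquad\bar T\ge\bar T_{\rm per}(\ell,L). \tag{34}$$

Appendix C shows that both inequalities are strict unless all $\ell_i=\ell$ and all $L_i=L$.

Suppose also that the variance $\sigma^2=2\int b^2m(db)$ is finite. Jensen's inequality gives

$$\int\frac{m(db)}{1+b^2q^2}\ge\frac1{1+\sigma^2q^2/2},$$

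strictly for $q\ne0$ unless $m$ is a point mass. Thus $(u,Pu)$ is at least its value for exponential jumps of the same variance, and strictly larger for non-constant $u$ unless $f$ is exponential. We apply this in (7) and (31) to the optimisers of the exponential walk, and average (2) over $x_0$.

*For every density (30) of variance $\sigma^2$, and every trap pattern with mean lengths $\ell$ and $L$,*

$$\boxed{\ \alpha\le\alpha_{\exp}(\ell,L,\sigma),\qquad\bar T\ge1+\frac{L^2}{6\sigma^2}+\frac L{\sqrt2\,\sigma}\coth\frac\ell{\sqrt2\,\sigma},\ } \tag{35}$$

*where $\alpha_{\exp}$ is the decay rate computed in [4]. Equality in either bound holds only for exponential jumps over identical, equally spaced traps.*

Some restriction on $f$ is needed in (34). On a ring of unit perimeter, take $f(\eta)=(1+\cos4\pi\eta)\max(1-|\eta|,0)$. Then $F=1+\cos4\pi\theta$ and $g=2\cos4\pi\theta$. By (27), two small equal traps give a larger decay rate at separation $1/4$ than at separation $1/2$.

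## 5. Summary and outlook

We have extended the theory of walks leaping over traps from one solvable jump distribution to all symmetric ones. The Fourier sum $\Sigma$ controls the decay rate and the mean first-passage time, up to a factor of four in size and eight in the cutoff. Its linear growth rate decides exactly when the law $\ell/L$ holds. For jumps with a density, we obtained convergent small-trap expansions and the interaction between traps. The exponential solution of [4] turns out to be characterised by its constant delay, and to be extremal among completely monotone jumps and irregular traps.

Two cases remain open. The first is that of asymmetric jumps without a density. There the lower bound on $\tau$ cannot hold in general, since a deterministic irrational rotation absorbs every walker in bounded time. The second is whether (34) holds for Gaussian jumps, to which the representation (30) does not apply.

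## Appendix A. Decay rate of walks without a spectral gap

In this appendix, we derive (21) and (22).

**Finitely many step lengths.** Let $\mathbf a=(2^{j/(d+1)})_{j=1}^d$, and let $\|\cdot\|$ be the sup-norm distance to $\mathbb Z^d$. Together with $1$, the components of $\mathbf a$ form a basis of a real number field. They are therefore rationally independent, and Perron's theorem gives $\|k\mathbf a\|\ge ck^{-1/d}$ for all $k\ge1$ [17]. By rational independence, exact returns on the circle coincide with returns of the simple random walk on $\mathbb Z^d$. Moreover,

$$1-\hat f_k=\frac2d\sum_{j=1}^d\sin^2(\pi ka_j)\asymp\|k\mathbf a\|^2 .$$

Let $\mathcal N(t)$ count the integers $1\le k\le M$ with $\|k\mathbf a\|\le t$. The points $k\mathbf a$, for $0\le k\le M$, are $cM^{-1/d}$-separated on the torus. Hence $\mathcal N(t)=0$ for $t<cM^{-1/d}$, and $\mathcal N(t)\le CMt^d$ for all $t$.

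Conversely, for $t\le1/2$, divide the torus into at most $(2/t)^d$ boxes of side at most $t$. Taking differences of the points in the fullest box gives $\mathcal N(t)\ge M(t/2)^d-1$. Since

$$\Sigma(M)\asymp M+\int_0^{1/2}\mathcal N(t)\,t^{-3}dt,$$

we find $\Sigma(M)\asymp M^2$ for $d=1$, and $\Sigma(M)\asymp M\ln M$ for $d=2$. Equation (13) gives the first two cases of (21).

For $d\ge3$, the modes with $\|k\mathbf a\|\le t$ contribute $O(Mt^{d-2})$ to $D_s(M)$. Every other mode has $d_k=O(s/t^4)$. Letting $s\to0$ and then $t\to0$ shows that $\limsup_MD_s(M)/M\to0$, so (19) applies.

**A continuous distribution.** Let $q_j=2^{3^j}$. Different sign sequences in (22) give different jumps, so there are no atoms. The number $q_j\eta/p$ is an integer plus $O(q_j/q_{j+1})$. Therefore

$$1-\hat f_{q_j}=O(q_j^2/q_{j+1}^2)=O(q_{j+1}^{-4/3}).$$

For $q_j\le M<q_{j+1}$, this single mode gives $\Sigma(M)\ge cM^{4/3}$. Then (22) follows from (13).

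To hold $L$ fixed, take $\eta=L\sum_j\pm q_j^{-1}$ and $\ell=L/q_{j+1}$. Now $p=L(1+1/q_{j+1})$, and $q_j\eta/p$ is still an integer plus $O(q_j/q_{j+1})$. Since $q_j\le p/4\ell$, equation (13) gives $\alpha=O((\ell/L)^{4/3})$ along this sequence.

## Appendix B. Jump densities with a constant delay

In this appendix, we prove the characterisation stated in section 3.2.

By (29) and symmetry, the hypothesis implies that $T^L(x)+g(x/L)$ is constant on $[0,L]$. The $L$-periodic extension $\tilde T$ of $T^L$ is thus even, and equals a constant minus $g(x/L)$. From (23) we have $g-F*g=F-1$, so

$$\tilde T(x)-\int_{\mathbb R}f(y-x)\tilde T(y)\,dy=1-L\sum_mf(x+mL).$$

We subtract this from the exit equation $T^L(x)-\int_0^Lf(y-x)T^L(y)\,dy=1$. For $0\le x\le L$, the result is

$$\int_0^\infty\big[f(x+y)+f(L-x+y)\big]\,\tilde T(y)\,dy=L\sum_mf(x+mL). \tag{B.1}$$

We now let $L\to\infty$. Each step leaves $[0,L]$ with probability at least $\text{Prob}(\eta>L/2)$, so $\text{Prob}(\eta>L/2)\max T^L\le1$. For $x\le L/2$, the second term in the integral is therefore at most $1$. By regularity, $\sum_{m\ne0}f(x+mL)\to0$. With $V_L=\tilde T/L$, we obtain

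$$\int_0^\infty f(x+y)\,V_L(y)\,dy\to f(x),\qquad x\ge0. \tag{B.2}$$

To pass to the limit inside the integral, we need a bound on $V_L$. Let $U(y)$ be the mean number of record minima in $[-y,0]$ for a free walk started at $0$, counting the starting point. Time reversal [18, chapter XII] gives

$$\int_0^\infty f(y)U(y)\,dy=\sum_{n\ge0}\text{Prob}(x_1,\dots,x_n<0\le x_{n+1})\le1 .$$

Since $U$ is non-decreasing, $y\mapsto f(x+y)U(y)$ is integrable for every $x\ge0$.

Cut a walk started at $y\in[0,L]$ at its record minima. On average, at most $U(y)$ of them lie in $[0,L]$. From such a record $y'$, the walk sets a new record or leaves $[0,L]$ no later than it leaves $[y',y'+L]$. This takes a mean time $T^L(0)$. Thus $\tilde T(y)\le T^L(0)U(y)$ on $[0,L]$, and for all $y\ge0$ by monotonicity of $U$.

The exit equation and (B.1) at $x=0$ give $T^L(0)\le1+L\sum_mf(mL)=O(L)$. Hence $V_L/U$ is bounded, and has a weak-$*$ limit $V/U\ge0$ along a subsequence. Equation (B.2) becomes

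$$f(x)=\int_0^\infty f(x+y)\,V(y)\,dy,\qquad x\ge0. \tag{B.3}$$

This is the integrated Cauchy functional equation for the measure $V(y)\,dy$. The theorem of Lau and Rao [19] applies to any $\sigma$-finite positive measure with mass less than one at the origin. It states that every non-negative, locally integrable solution is almost everywhere an exponential times a function having each point of the support of the measure as a period.

Here $V$ is not zero because $f$ is not, so the support has positive Lebesgue measure. As $f$ is continuous, the periodic factor is constant. Thus $f$ is exponential on $[0,\infty)$, and symmetry completes the proof.

## Appendix C. Construction of the folding map and the cases of equality

In this appendix, we supply the ingredients used in section 4.

**The map $\phi$.** A tent of base $L$ is the path that rises with slope $1$ from $0$ to $L/2$ and returns with slope $-1$. We claim that, for any positive $L_1,\dots,L_N$ with mean $L$, there are paths of durations $L_i$ with the following properties:

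- They have slopes $\pm1$, start and end at $0$, and otherwise lie in $(0,L/2]$.
- Each reaches the height $\frac12\min_jL_j$.
- Together they take almost every value in $(0,L/2)$ exactly $2N$ times.

If all $L_i$ are equal, which includes the case $N=1$, we use tents. Otherwise, label the gaps so that $L_1<L$ is the smallest and $L_N>L$ is the largest. The $N-1$ numbers

$$L_2,\ \dots,\ L_{N-1},\ L_N-(L-L_1)$$

have mean $L$, and each is at least $L_1$. By induction they admit such paths, and the last path reaches the height $L_1/2$.

Take one more tent of base $L$ and cut off its part above the height $L_1/2$. Insert this cap, of duration $L-L_1$, into the last path at a time when that path is at height $L_1/2$. The rest of the tent closes up into a tent of base $L_1$, which we assign to the first gap. This proves the claim.

We treat the traps in the same way, with negative paths, and join all the pieces around the ring. This defines $\phi$. If the gaps are not all equal, or the traps are not all equal, the apex of the smallest tent is a turning point of $\phi$ at an interior level of $I$.

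**The periodic optimisers.** The functions $K^n\chi$ are periodic and even, so they live on $I$, and so does their sum $T$. On $I$, the operator $K$ is compact and positive semidefinite, with a positive kernel on the gap. Hence $K^n\chi$, once normalised, converges to an eigenfunction with eigenvalue $e^{-\alpha_{\rm per}}$. This eigenfunction is an optimiser in (7).

Let $v$ be the indicator of $\{y>c\}$, with $c$ interior to $I$. The derivative of $P_bv$ solves $(1-b^2\partial_y^2)(P_bv)'=\delta_c$ and vanishes at both ends of $I$. It is therefore strictly positive inside $I$. By superposition, $(P_bv)'>0$ inside $I$ for every non-negative, non-decreasing and non-constant $v\in L^2(I)$.

It follows that $K$ preserves the class of non-negative, non-decreasing functions. Both optimisers belong to this class, and they are non-constant because they vanish on the trap.

**Strict inequality.** Let $v$ be either optimiser, and suppose that the pattern is irregular. Since $(P_bv)'>0$ inside $I$, the trial function $(P_bv)\circ\phi$ has a corner at the turning point found above. The unique maximiser $P_b(v\circ\phi)$ in (32) belongs to $H^2$, and so has a continuous derivative. The trial function is thus not the maximiser for any $b$. Inequality (33) is then strict, and so are both inequalities in (34).
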